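# A short proof that the notions of soundness coincide for free-choice workflow nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Mazowiecki and Offtermatt showed that 1-soundness, generalised soundness, structural soundness and continuous soundness are equivalent for free-choice workflow nets. We derive this theorem from the firing rule alone, including the implication that they quote from earlier work. The proof rests on two short lemmas: one reorders a run, and the other minimises the set of places that can still be marked. It needs neither boundedness nor the structure theory of free-choice nets.

## 1 Introduction

A *workflow net* is a Petri net that describes how the cases of a process are handled. A case enters as a token in a place $i$ and should leave as a token in a place $f$. The basic correctness question is whether an execution can always be brought to such an end.

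**Soundness.** A net is *$k$-sound* if this is so when $k$ cases are started together. Requiring it for all $k$ gives *generalised soundness*, and requiring it for some $k$ gives *structural soundness*. Starting one case, but letting transitions fire in fractional amounts, gives *continuous soundness*. These notions differ in general, as a transition may combine tokens from different cases.

**Free-choice nets.** Blondin, Mazowiecki and Offtermatt [3, Thm. 3] proved that, for free-choice nets, the last three notions are all equivalent to 1-soundness. They quote the step from 1-soundness to generalised soundness from Ping, Hao and Jian [8]. For the way back, they use a three-part lemma on live and quasi-live transitions, together with two boundedness results, one of them from [2].

The discrete notions had also been related by Esparza and Hoffmann [5, Thm. 4 of the arXiv version]. Their argument passes to the short-circuited net and invokes Commoner's theorem, the Home Marking Theorem and further results from the book of Desel and Esparza [4]. Parts of that theory have recently received new proofs [7]. We know [8] only through its statement in [3], so our comparison is with [3] and [5].

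**Contribution.** We prove the whole equivalence without invoking any outside result.

- From one case to $k$ cases, a single induction replaces the structure theory (Lemma 2). Its only tool is that transitions without common input places commute.
- For the way back, we track the places that can still be marked (Lemma 3). This set is eventually closed under transitions, a property that does not depend on the number of tokens. Structural and continuous soundness are then handled at once, and boundedness plays no role.

**Borrowed ideas.** Moving a transition to the front of a run is a standard technique, which van der Aalst [1] calls *expediting* and uses to avoid structure theory in his work on lucency. Advancing to a marking where the behaviour has stabilised, and only then multiplying it, is the plan of [3], where it is carried out on transitions. That tokens accumulate in front of a dead transition is a classical observation from the proof of Commoner's theorem [4, Ch. 4]. Lemma 1, and its use to derive continuous soundness, come from [3], following Fraca and Haddad [6]. We reprove all that we use.

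**Organization.** Section 2 fixes notation, and Section 3 relates continuous and discrete runs. Section 4 proves the two lemmas and the theorem. Section 5 concludes.

## 2 Preliminaries

Vectors are added and compared componentwise. We write $\{p\colon k\}$ for the vector with entry $k$ at $p$ and $0$ elsewhere.

### 2.1 Petri nets

A *Petri net* has a finite set $P$ of places and a finite set $T$ of transitions. Each transition $t$ comes with vectors ${}^\bullet t, t^\bullet \in \{0,1\}^P$, whose supports are its *input places* and *output places*. A *marking* is a vector $\mathbf m\in\mathbb N^P$, and it *marks* $p$ if $\mathbf m[p]\ge 1$.

If $\mathbf m\ge{}^\bullet t$, then $\mathbf m$ *enables* $t$, and we write $\mathbf m\xrightarrow{t}\mathbf m-{}^\bullet t+t^\bullet$. This extends step by step to *runs*, i.e. finite sequences of transitions. We write $\mathbf m\to^*\mathbf n$ if some run, possibly empty, leads from $\mathbf m$ to $\mathbf n$, and we let $\mathrm{Reach}(\mathbf m)$ be the set of all such $\mathbf n$. Extra tokens never disable a run, so $\mathbf m\to^*\mathbf n$ implies $k\mathbf m\to^*k\mathbf n$ for all $k \ge 1$.

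A run $\alpha$ *avoids* a transition $t$ if no transition of $\alpha$ shares an input place with $t$. In that case, neither of $\alpha$ and $t$ removes tokens from a place that the other needs. Hence:

> **(C)** If $\mathbf m$ enables both $t$ and $\alpha$, and $\alpha$ avoids $t$, then $\mathbf m$ enables $t\alpha$ and $\alpha t$, and both runs lead to the same marking.

### 2.2 Workflow nets

A *workflow net* is a Petri net with distinct places $i$ and $f$ such that $i$ is an output place of no transition, $f$ is an input place of no transition, and every node lies on a directed path from $i$ to $f$. In particular, every transition has an input place and an output place. Note that $f$ never loses a token, and that $\{f\colon k\}$ enables no transition.

For $k\ge1$, the net is *$k$-sound* if $\{i\colon k\}\to^*\mathbf m$ implies $\mathbf m\to^*\{f\colon k\}$. It is *generalised sound* if this holds for every $k\ge 1$, and *structurally sound* if it holds for at least one $k\ge1$.

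## 3 Continuous reachability

As in [3], the continuous semantics uses vectors from $\mathbb Q_{\ge0}^P$. For a rational $\lambda\in(0,1]$, the *continuous step* $\lambda t$ is allowed at $\mathbf m$ if $\mathbf m\ge\lambda\,{}^\bullet t$, and it leads to $\mathbf m+\lambda(t^\bullet-{}^\bullet t)$. We write $\mathbf m\leadsto\mathbf m'$ if finitely many such steps lead from $\mathbf m$ to $\mathbf m'$. A workflow net is *continuously sound* if $\{i\colon1\}\leadsto\mathbf m$ implies $\mathbf m\leadsto\{f\colon1\}$.

**Lemma 1** (cf. [3, 6])**.** *Let $\mathbf m,\mathbf m'\in\mathbb Q_{\ge0}^P$. Then $\mathbf m\leadsto\mathbf m'$ iff, for some integer $b\ge1$, the vectors $b\mathbf m$ and $b\mathbf m'$ are markings with $b\mathbf m\to^*b\mathbf m'$.*

*Proof.* ⇐) Divide all markings along the run by $b$, and fire each transition with factor $1/b$.

⇒) Let $b$ be a common denominator of the entries of $\mathbf m$ and of all factors used. If step $\lambda t$ is taken at $\mathbf n$, then $b\mathbf n\ge b\lambda\,{}^\bullet t$. So $t$ can be fired $b\lambda$ times in a row from $b\mathbf n$, which has $b$ times the effect of that step. ∎

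## 4 Free-choice workflow nets

A Petri net is *free-choice* if ${}^\bullet s={}^\bullet t$ whenever transitions $s$ and $t$ share an input place.

### 4.1 From one case to many

A run from a sum of $k$ markings may mix the tokens of the summands. We do not try to separate them. Instead, we move one summand towards $\{f\colon1\}$, and adopt the choice made by the run whenever the two compete for a place.

**Lemma 2.** *A 1-sound free-choice workflow net is $k$-sound for every $k\ge1$.*

*Proof.* Let $R:=\mathrm{Reach}(\{i\colon1\})$. For $\mathbf m\in R$, let $d(\mathbf m)$ be the length of a shortest run from $\mathbf m$ to $\{f\colon1\}$, which exists by 1-soundness. We show that, for all $\mathbf m_1,\dots,\mathbf m_k\in R$ and every run $\sigma$,

$$\mathbf m_1+\dots+\mathbf m_k\xrightarrow{\sigma}\mathbf n\quad\text{implies}\quad\mathbf n\to^*\{f\colon k\}.$$

The lemma is the case where each $\mathbf m_j$ is $\{i\colon1\}$. We use induction on the pair $\big(|\sigma|,\ \sum_j d(\mathbf m_j)\big)$, ordered lexicographically.

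If each $\mathbf m_j$ is $\{f\colon1\}$, then their sum enables no transition, so $\mathbf n=\{f\colon k\}$. Otherwise, say $d(\mathbf m_1)>0$. Choose a step $\mathbf m_1\xrightarrow{s}\mathbf m_1'$ with $d(\mathbf m_1')<d(\mathbf m_1)$.

*Case 1: $\sigma$ avoids $s$.* By (C), there is a marking $\mathbf n'$ with $\mathbf n\xrightarrow{s}\mathbf n'$ and

$$\mathbf m_1'+\mathbf m_2+\dots+\mathbf m_k\xrightarrow{\sigma}\mathbf n'.$$

The run is the same and the sum of distances is smaller. By induction, $\mathbf n'\to^*\{f\colon k\}$, and hence $\mathbf n\to^*\{f\colon k\}$.

*Case 2: $\sigma$ does not avoid $s$.* Write $\sigma=\alpha t\beta$, where $t$ is the first transition of $\sigma$ that shares an input place with $s$. By free choice, ${}^\bullet t={}^\bullet s$. So $\alpha$ avoids $t$, and $\mathbf m_1\xrightarrow{t}\mathbf m_1''$ for some $\mathbf m_1''\in R$. By (C), we may fire $t$ before $\alpha$, which gives

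$$\mathbf m_1''+\mathbf m_2+\dots+\mathbf m_k\xrightarrow{\alpha\beta}\mathbf n.$$

This run is shorter than $\sigma$. By induction, $\mathbf n\to^*\{f\colon k\}$. ∎

### 4.2 From many cases to one

Let $U(\mathbf m)$ be the set of places that are marked by at least one marking of $\mathrm{Reach}(\mathbf m)$. Multiplying a marking can enlarge this set.

*Example.* Consider the free-choice net with three transitions: one from $i$ to $p$, one from $i$ to $q$, and one with input places $p,q$ and output place $f$. Place $f$ belongs to $U(\{i\colon2\})$ but not to $U(\{i\colon1\})$. ◁

The discrepancy disappears if we first advance far enough.

**Lemma 3.** *In a free-choice Petri net, every marking $\mathbf m$ can reach a marking $\mathbf m'$ such that $U(k\mathbf m')\subseteq U(\mathbf m')$ for all $k\ge1$.*

*Proof.* Choose $\mathbf m'\in\mathrm{Reach}(\mathbf m)$ for which $U:=U(\mathbf m')$ has the fewest elements. Every $\mathbf n\in\mathrm{Reach}(\mathbf m')$ satisfies $U(\mathbf n)\subseteq U$, and hence $U(\mathbf n)=U$.

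Let $t$ be a transition whose input places all lie in $U$. We claim that its output places lie in $U$ too. Otherwise, no marking of $\mathrm{Reach}(\mathbf m')$ enables $t$. By free choice, none enables a transition that shares an input place with $t$. So the input places of $t$ never lose a token on a run from $\mathbf m'$. Since $U(\mathbf n)=U$ throughout, we can mark these places one after another. This enables $t$, a contradiction.

The marking $k\mathbf m'$ marks only places of $U$, and by the claim every firing preserves this property. Thus $U(k\mathbf m')\subseteq U$. ∎

### 4.3 The equivalence

Items (1)–(4) below form the theorem of [3]. Item (5) lets us treat (3) and (4) together.

**Theorem 1.** *For a free-choice workflow net, the following are equivalent:*

1. *it is 1-sound;*
2. *it is generalised sound;*
3. *it is structurally sound;*
4. *it is continuously sound;*
5. *for every $\mathbf m\in\mathrm{Reach}(\{i\colon1\})$, there is $k\ge1$ with $k\mathbf m\to^*\{f\colon k\}$.*

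*Proof.* (1) ⇒ (2) is Lemma 2, and (2) ⇒ (3) is immediate.

(2) ⇒ (4). Let $\{i\colon1\}\leadsto\mathbf m$. Lemma 1 gives $b \ge 1$ with $\{i\colon b\}\to^*b\mathbf m$. By $b$-soundness, $b\mathbf m\to^*\{f\colon b\}$. By Lemma 1 again, $\mathbf m\leadsto\{f\colon1\}$.

(3) ⇒ (5). Let the net be $k$-sound. If $\{i\colon1\}\to^*\mathbf m$, then $\{i\colon k\}\to^*k\mathbf m$, and so $k\mathbf m\to^*\{f\colon k\}$.

(4) ⇒ (5). If $\{i\colon1\}\to^*\mathbf m$, then $\{i\colon1\}\leadsto\mathbf m$, and so $\mathbf m\leadsto\{f\colon1\}$. Lemma 1 provides $k$.

(5) ⇒ (1). Let $\{i\colon1\}\to^*\mathbf m$, and let $\mathbf m'$ be given by Lemma 3. Applying (5) to $\mathbf m'$ yields $k \ge 1$ with $f\in U(k\mathbf m')\subseteq U(\mathbf m')$. Hence $\mathbf m\to^*\mathbf m'\to^*\mathbf n$ for some $\mathbf n$ that marks $f$.

Applying (5) to $\mathbf n$ yields $\ell\ge1$ and a run from $\ell\mathbf n$ to $\{f\colon\ell\}$. Place $f$ starts with at least $\ell$ tokens, loses none and ends with $\ell$, so it receives none. If the run were nonempty, its last transition would therefore leave a token outside $f$, which is impossible. So the run is empty and $\mathbf n=\{f\colon1\}$. We conclude that $\mathbf m\to^*\{f\colon1\}$. ∎

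## 5 Conclusion

The four notions of soundness coincide for two elementary reasons, each of which uses the free-choice property once. A single case that is ready to make a choice can make the one that a given run makes (Lemma 2). Tokens in front of a dead transition cannot leave (Lemma 3).

The proof also shows where arc weights matter. Lemma 2 holds verbatim for weighted nets in which transitions sharing an input place have equal input vectors. Lemma 3 needs one token per input place to suffice, and this cannot be dropped: the net whose only transition moves two tokens from $i$ to $f$ is 2-sound but not 1-sound.
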